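\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ct}[1]{\textsuperscript{#1}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cT}{\mathcal T}
\title{\bf Stationarity of meromorphic two-component electromagnetic and
acoustic extremely short pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
\noindent
The reduced Maxwell--Bloch equations for two-component pulses in an anisotropic
two-level medium, and their acoustic analogue, are considered for unequal
linear velocities of the components. It is proved that, apart from one trivial
family, every real nonsingular solution that continues meromorphically in time
and distance is a stationary wave. No ansatz or growth condition is imposed. In
this class, the known exponential, algebraic and kink pulses and the free
extraordinary wave are the only disturbances of an initially unperturbed
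medium. Meromorphic multisoliton and breather solutions do not exist.
\end{abstract}

\section{Introduction}

A quantum transition in an anisotropic medium may possess a permanent dipole
moment (PDM). A pulse then both excites the transition and shifts its
frequency. For pulses lasting a few periods or less, the envelope description
fails, and much of what is known about their dynamics comes from exact
solutions of the reduced Maxwell--Bloch equations.

For one-component pulses these equations have multisoliton solutions in an
isotropic medium\ct{1} and remain integrable in the presence of PDM\ct{2}.
Stationary pulses with exponential and algebraic tails\ct{3} and breather-like
pulses\ct{4} have been obtained for media with PDM.

The two-component system for a uniaxial medium was derived by Bakhar and
Ustinov\ct{5}. It is equivalent to a system for transverse-longitudinal sound
in a paramagnetic crystal\ct{6,7}. When the linear velocities of the components
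coincide, it is integrable, as Zabolotskii showed\ct{7}. Other integrable cases
and reductions were studied in works\ct{8,9}, and Ustinov\ct{10} found a Lax
pair for arbitrary dipole moments, again with a single refractive index. For
unequal velocities, two families of pulses and their limiting cases were given
in paper\ct{5}, and related pulses are known in the envelope
approximation\ct{11}. These solutions are stationary by construction. To our
knowledge, it has remained open whether the system with unequal velocities also
has nonstationary solutions of the kinds familiar from soliton theory.

Here we answer this question for all solutions meromorphic in both independent
variables. This class contains every rational function of time, distance and
exponentials of their linear combinations, as well as quotients of theta
functions. We show that any nonzero velocity mismatch forces such a solution to
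be stationary, and so obtain a complete list of pulses. The local expansions
used below are those of the Painlev\'e test\ct{12}. The idea of combining them
with Nevanlinna theory is taken from Eremenko's work on ordinary differential
equations\ct{13} (see also review\ct{14}), where the travelling-wave form is
assumed from the start.

\section{Two-component system of the reduced Maxwell--Bloch equations and its
acoustic analogue}

In dimensionless variables the optical system reads\ct{5}
$$
u_\xi=i(1+v)(\sigma^*-\sigma),\qquad
v_\xi+\delta_nv_\tau=ik^2\frac{n_o}{n_e}\,u(\sigma-\sigma^*),
$$
$$
(\sigma_3)_\tau=iu(\sigma-\sigma^*),\qquad
\sigma_\tau=i(1+v)\sigma+2iu\sigma_3 .
$$
Here $\tau$ is the retarded time and $\xi$ is the distance; $u$ is proportional
to the ordinary field, and $v$ to the product of the extraordinary field and
PDM; $\sigma$ and $\sigma_3$ are the coherence and half the population
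difference; $k$ is the ratio of PDM to the transition dipole moment; $\delta_n$
is proportional to the difference $n_e-n_o$ of the refractive indices.

The quantity $\sigma_3^2+|\sigma|^2$ does not depend on $\tau$. The medium is
taken to be homogeneous, so that this quantity equals a constant
$\sigma_0^2\ne0$. Put
$$
p=-2u,\quad q=1+v,\quad X+iY=-\frac{\sigma}{\sigma_0},\quad
Z=-\frac{\sigma_3}{\sigma_0},\quad x=-4\sigma_0\xi,
$$
$$
\kappa=\frac{n_ok^2}{4n_e},\qquad\delta=-\frac{\delta_n}{4\sigma_0},\qquad
\partial_o=\partial_x,\qquad\partial_e=\partial_x+\delta\,\partial_\tau .
$$
Then $W=(p,q,X,Y,Z)$ satisfies
\begin{equation}
\partial_op=-qY,\qquad\partial_eq=\kappa pY,
\label{field}
\end{equation}
\begin{equation}
X_\tau=-qY,\qquad Y_\tau=qX-pZ,\qquad Z_\tau=pY,
\label{bloch}
\end{equation}
\begin{equation}
X^2+Y^2+Z^2=1.
\label{sphere}
\end{equation}

The acoustic system\ct{5--7} for the transverse strain $E$, the longitudinal
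strain $U$ and the effective spin ${\bf S}=(S_x,S_y,S_z)$ is
$$
E_\chi=-bUS_y,\qquad U_\chi+\delta_vU_\eta=bES_y,\qquad
{\bf S}_\eta=(E,0,bU)\times{\bf S},
$$
where $b$ is a coupling constant and $\delta_v$ is proportional to the
difference of the sound velocities. For constant $|{\bf S}|\ne0$ it becomes
(\ref{field})--(\ref{sphere}) with $p=E$, $q=bU$, $(X,Y,Z)={\bf S}/|{\bf S}|$,
$\tau=\eta$, $x=|{\bf S}|\chi$, $\kappa=b^2$ and $\delta=\delta_v/|{\bf S}|$.

We call a solution \emph{meromorphic} if its components are meromorphic
functions of $(\tau,x)\in\mathbb C^2$ that are holomorphic and real at all
points of $\mathbb R^2$. We call it \emph{stationary} if it depends only on
$\tau-wx$ for some real constant $w$. The main result is as follows.

\medskip\noindent
{\bf Theorem.} \emph{Let $\kappa>0$ and $\delta\ne0$. Every meromorphic
solution of system (\ref{field})--(\ref{sphere}) is stationary, unless
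$p\equiv q\equiv0$.}
\medskip

In the exceptional case the Bloch vector is merely a function of $x$. The proof
occupies the rest of this section and the next two.

Suppose first that $Y\equiv0$. Then $p=p(\tau)$ and $q=q(\tau-\delta x)$, the
variables $X$, $Z$ depend only on $x$, and $qX=pZ$. If $p\equiv0$, then
$X\equiv0$, $Z=\pm1$, and $W$ is stationary with $w=\delta$. If $q\equiv0$,
then $Z\equiv0$, $X=\pm1$, and $w=0$. Otherwise $q/p$ is independent of $\tau$.
The logarithmic derivatives of $p$ and $q$ are then equal although their
arguments are independent, so both equal a constant $\lambda$. This gives
$X^{-2}=1+C^2e^{-2\lambda\delta x}$ with $C\ne0$. The square of a meromorphic
function has no simple zeros. Hence $\lambda=0$ and $W$ is constant.

From now on $Y\not\equiv0$. By (\ref{field}), neither $p$ nor $q$ vanishes
identically. Also $Y^2\not\equiv1$, since otherwise reality would give $X=Z=0$
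and $qY=0$. With $B_\pm=p\pm iq$ and $S_\pm=X\pm iZ$, the system implies
\begin{equation}
\kappa Y^2=-\frac{\partial_op}{p}\,\frac{\partial_eq}{q},
\label{key}
\end{equation}
\begin{equation}
S_+S_-=1-Y^2,\qquad\partial_\tau S_\pm=\pm iYB_\pm,
\label{spm}
\end{equation}
\begin{equation}
(\partial_o-\kappa^{-1}\partial_e)B_\pm+
(\partial_o+\kappa^{-1}\partial_e)B_\mp=2\,\partial_\tau S_\mp,
\label{bpm}
\end{equation}
\begin{equation}
qX-pZ=Y_\tau,\qquad(pX+qZ)^2=(p^2+q^2)(1-Y^2)-Y_\tau^2 .
\label{xz}
\end{equation}
Below, $\partial$ stands for any linear combination of $\partial_\tau$ and
$\partial_x$ with constant coefficients. Since $p^2+q^2\not\equiv0$, relations
(\ref{xz}) show that
\begin{equation}
\partial p\equiv\partial q\equiv\partial Y\equiv0\quad\Longrightarrow\quad
\partial W\equiv0 .
\label{impl}
\end{equation}

\section{Poles of the solutions}

By a polar curve we mean an irreducible curve on which some component of $W$
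has a pole. We write $\ord f$ for the order of $f$ along the curve, negative
for a pole. Identity (\ref{key}) shows that all poles of $Y$ are simple. The
lines $x=\rm const$, $\tau=\rm const$ and $\tau-\delta x=\rm const$ are called
characteristic.

\medskip\noindent
{\bf Lemma 1.} \emph{The variables $X$, $Y$, $Z$ have no poles on the lines
$\tau=\rm const$ and $\tau-\delta x=\rm const$. Every noncharacteristic polar
curve is a straight line $\varphi\equiv\tau-wx-\tau_0=0$ with real $w$, and $Y$
has a pole on it. If a dot denotes $\partial_x+w\partial_\tau$, then $\dot W$
has no pole on this line and $\dot Y$ vanishes on it. The line is of one of two
types.}

(I) \emph{All five components and $S_\pm$ have simple poles, and}
\begin{equation}
(p,q,Y)=\frac{(\alpha,\beta,\gamma)}{\varphi}+(p_0,q_0,Y_0)+O(\varphi),\qquad
w=\frac{\delta\beta^2}{\kappa\alpha^2+\beta^2},
\label{laurent}
\end{equation}
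\emph{where all six coefficients are constants and $\alpha\beta\gamma\ne0$.}

(II) \emph{One has $\kappa\ne1$ and $w=\delta/(1-\kappa)$, and $S_+$ or $S_-$
has a pole of order at least two.}
\medskip

\noindent\emph{Proof.}
The operator $\partial_o$ is tangent to a line $\tau=\rm const$. Hence
(\ref{key}) gives $\ord Y^2\ge-1$, and $Y$ has no pole there. If $X$ or $Z$ had
a pole, both would have the same order $-n<0$ by (\ref{sphere}). Then
$X_\tau=-qY$ gives $\ord q\le-n-1$, so $\ord\partial_eq\le-n-2$. This
contradicts $\partial_eq=\kappa Z_\tau$. The lines $\tau-\delta x=\rm const$
are treated in the same way, with $p,X,\partial_o$ and $q,Z,\partial_e$
interchanged.

Near a generic point, a noncharacteristic polar curve has the form
$\varphi\equiv\tau-\psi(x)=0$ with $w=d\psi/dx\ne0,\delta$. Let a prime and a
dot denote the derivatives with respect to $\varphi$ and $x$ in the coordinates
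$(\varphi,x)$, and put $c=(w-\delta)/\kappa$. Then
\begin{equation}
\dot p=(X+wp)',\qquad\dot q=\kappa(Z+cq)'.
\label{moving}
\end{equation}

If $Y$ had no pole on the curve, comparison of orders in (\ref{field}) would
exclude poles of $p$ and $q$, and (\ref{bloch}) would then exclude poles of $X$
and $Z$. So $Y=\gamma/\varphi+\dots$ with $\gamma\ne0$. By (\ref{key}) the
orders of $p$ and $q$ are nonzero, and by (\ref{field}) they are equal. They
cannot be positive, for then $X'$, $Z'$, and consequently $X$, $Z$ and $Y'$,
would have no poles. Thus, by (\ref{moving}),
$$
(p,q,X,Z)=(\alpha,\beta,-w\alpha,-c\beta)\,\varphi^{-n}+\dots,\qquad
n\ge1,\quad\alpha\beta\ne0 .
$$

Let $n=1$. The leading terms of $X'=-qY$ and $Z'=pY$ give $w\alpha=-\beta\gamma$
and $c\beta=\alpha\gamma$. Therefore $w\alpha^2+c\beta^2=0$, that is,
$w(\kappa\alpha^2+\beta^2)=\delta\beta^2\ne0$. The right-hand sides of
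(\ref{moving}) have no residues, so $\dot\alpha=\dot\beta=0$. It follows that
$w$ is constant and is given by (\ref{laurent}).

Next, (\ref{moving}) and the identity $pX'+qZ'=0$ give the energy balance
$$
\frac{\partial}{\partial x}\Big|_\varphi(p^2+\kappa^{-1}q^2)=(wp^2+cq^2)'.
$$
Its terms in $\varphi^{-2}$ and $\varphi^{-1}$ are
$$
w\alpha p_0+c\beta q_0=0,\qquad\alpha\dot p_0+\kappa^{-1}\beta\dot q_0=0 .
$$
Differentiating the first relation, we get a homogeneous linear system for
$\dot p_0$, $\dot q_0$ with determinant $\alpha\beta\delta/\kappa\ne0$. Hence
$\dot p$ and $\dot q$ vanish on the line. The product $S_+S_-$ has a double
pole, so each factor has a simple one.

Let $n\ge2$. The term in $\varphi^{-2n}$ of $Y'=qX-pZ$ gives $c=w$. Hence
$\kappa\ne1$ and $w=\delta/(1-\kappa)$. One of $S_\pm$ has order $-n$; by the
symmetry $i\to-i$ we may assume that it is $S_+$. By (\ref{spm}),
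$\ord S_-=n-2\ge0$, and $B_-$ has no pole. For the present value of $w$,
$$
\partial_o-\kappa^{-1}\partial_e=(1-\kappa^{-1})(\partial_x+w\partial_\tau).
$$
So (\ref{bpm}) shows that $\dot B_+$ has no pole, and neither do $\dot p$ and
$\dot q$.

In both cases (\ref{moving}) now shows that $X+wp$ and $Z+cq$ have no poles.
The same is therefore true of $\dot X$ and $\dot Z$. Differentiating $Z'=pY$,
we find $p\dot Y=\dot Z'-\dot pY$. The right-hand side has order at least $0$
for $n=1$ and at least $-1$ for $n\ge2$. Thus $\ord\dot Y\ge1$, and in
particular $\gamma$ and $Y_0$ are constant. Finally, a line with nonreal $w$
would meet $\mathbb R^2$, where $W$ is holomorphic. \hfill$\square$

\medskip\noindent
{\bf Lemma 2.} \emph{All noncharacteristic polar lines are parallel.}
\medskip

\noindent\emph{Proof.}
Suppose that two of them intersect, and move the intersection point to the
origin by a complex translation. Let $\tau=w_jx$, $j=1,\dots,l$, be all the
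noncharacteristic polar lines through it. The $w_j$ are real and distinct, and
$l\ge2$.

For a meromorphic germ $f=g/h$, let $\nu(f)$ be the order of vanishing of $g$
at the origin minus that of $h$. Then $\nu$ is additive on products, and
$\nu(\partial f)\ge\nu(f)-1$. For the components of $W$ and for $S_\pm$,
Lemma~1 allows us to take $h$ to be a product of linear forms.

If such an $f$ has a pole of order $n$ with constant leading coefficient on a
line $\varphi=0$ through the origin, then $\nu(f)\le-n$. Indeed, write
$h=\varphi^nh_1$. On the line, $g$ is a nonzero constant multiple of $h_1$, so
$g$ contains a term of degree $\deg h_1$.

Lines of type II all have the same slope, so at least one of our lines is of
type I. Hence $\nu(Y)\le-1$ and $\nu(S_\pm)\le-1$. On the other hand,
(\ref{key}) gives $\nu(Y)\ge-1$. Relations (\ref{spm}) now yield
$$
\nu(Y)=\nu(S_+)=\nu(S_-)=-1,\qquad\nu(B_\pm)\ge-1 .
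$$
In particular, all $l$ lines are of type I.

Expand the components of $W$ in homogeneous rational functions, by expanding
their numerators. Write the terms of degree $-1$ as
$x^{-1}(P,Q,\hat X,\hat Y,\hat Z)$, where the five functions are rational in
$z=\tau/x$. The terms of degree $-2$ in the system give
\begin{equation}
-\hat X_z=(zP)_z=Q\hat Y,\qquad
\hat Z_z=-\kappa^{-1}\big((z-\delta)Q\big)_z=P\hat Y,\qquad
\hat S_+\hat S_-=-\hat Y^2,
\label{ss}
\end{equation}
with $\hat S_\pm=\hat X\pm i\hat Z$. The constants $p_0$, $q_0$, $Y_0$ in
(\ref{laurent}) belong to the terms of degree zero. Therefore
\begin{equation}
(P,Q,\hat Y)=\frac{(\alpha_j,\beta_j,\gamma_j)}{z-w_j}+O(z-w_j),\qquad
z\to w_j .
\label{noconst}
\end{equation}
By Lemma~1, the functions $\hat X$, $\hat Y$, $\hat Z$ have no other finite
poles, while other finite poles of $P$, $Q$ can lie only at $z=0,\delta$. Since
$Y$ has at most a simple pole on $x=0$, the function $\hat Y$ is bounded at
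infinity.

Let $R$ be any rational function that is bounded at infinity, is regular away
from the points $w_j$, and has expansions $R=r_j/(z-w_j)+O(z-w_j)$ at these
points. Then for real $z$
\begin{equation}
|R(z)|^2=|R(\infty)|^2+\sum_{j=1}^l\frac{|r_j|^2}{(z-w_j)^2}.
\label{pos}
\end{equation}
Indeed, $R(z)\overline{R(\bar z)}$ has the same principal parts and the same
value at infinity as the right-hand side. (A related identity is used by
Montgomery and Vaughan\ct{15} in the proof of Hilbert's inequality.) So $R$ has
no real zeros unless $R\equiv0$. Taking $R=\hat Y$, we get $\hat Y(0)\ne0$ and
$\hat Y(\delta)\ne0$. By (\ref{ss}), $P$ and $Q$ are then regular at $0$ and
$\delta$.

They are also bounded at infinity. Suppose that one of them grows as $z^d$ with
$d\ge1$, and take the largest such $d$. Equations (\ref{ss}) show that both
grow as $z^d$ and that $\hat Y(\infty)\ne0$. Then $\hat X$ is unbounded while
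$\hat S_+\hat S_-$ is bounded, so one of $\hat S_\pm$, say $\hat S_-$, tends to
zero. The equation $(\hat S_-)_z=-i\hat Y(P-iQ)$ gives $P-iQ=O(z^{-2})$.
Integrating the first two relations in (\ref{ss}), we obtain
$$
\hat S_-=iQ\left(\frac{z-\delta}{\kappa}-z\right)+O(1).
$$
The bracket is a nonzero polynomial, so $\hat S_-$ is unbounded. This is a
contradiction.

Thus (\ref{pos}) applies to $R=\beta_1P-\alpha_1Q$. By (\ref{noconst}) this
function vanishes at $w_1$, so $R\equiv0$. Then
$\beta_2/\alpha_2=\beta_1/\alpha_1$, and (\ref{laurent}) gives $w_2=w_1$, which
is impossible. \hfill$\square$

\section{Stationarity of the solutions}

We now compare the number of poles with the growth of the solution. Place the
origin at a real point outside the zero and polar sets of the finitely many
nonzero functions used below. Choose $\varepsilon>0$ so that the domain
$\Omega=\{\tau\in\mathbb C,\ |x|<2\varepsilon\}$ contains no polar line
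$x=\rm const$. By the lemmas, the poles of $X$, $Y$, $Z$ in $\Omega$ lie on
parallel noncharacteristic lines, and $Y$ has a simple pole on each of them.

For $r\ge1$, let $\langle\,\cdot\,\rangle_r$ be the mean over the torus
$|\tau|=r$, $|x|=\rho(r)$, where $\rho(r)=\varepsilon(2-1/r)$. For $f=g/h$ with
coprime entire $g$, $h$ and $h(0,0)=1$, define
$$
m(r,f)=\langle\log^+|f|\rangle_r,\qquad N(r,f)=\langle\log|h|\rangle_r,
$$
$$
\cT(r,f)=m(r,f)+N(r,f)=\langle\log\max(|g|,|h|)\rangle_r .
$$
By Jensen's formula, $N$ depends only on the poles in $\Omega$, and each polar
curve gives a nonnegative contribution proportional to its multiplicity. Also
$\cT(r,1/f)=\cT(r,f)+O(1)$, and the usual inequalities for sums and products
hold. The means of plurisubharmonic functions increase with both radii, so
$\cT(r,f)$ is increasing.

We need the following form of the lemma on the logarithmic derivative (compare
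the version for balls\ct{16}):
\begin{equation}
m(r,\partial f/f)=O\big(\log r+\log(2+\cT(r,f))\big).
\label{lld}
\end{equation}
Here and below, such estimates hold outside a set of $r$ of finite measure. To
obtain (\ref{lld}), recall Lemma~2.3 of Hayman's book\ct{17}. If $F$ is
meromorphic in a disc of radius $s_2$, $F(0)\ne0,\infty$ and $0<s_1<s_2$, then
the one-variable Nevanlinna functions $m_1$, $T_1$ satisfy
\begin{align*}
m_1(s_1,F'/F)\le C\Big(1&+\log^+T_1(s_2,F)+\log^+\log^+\frac1{|F(0)|}\\
&+\log^+s_2+\log^+\frac1{s_2-s_1}+\log^+\frac1{s_1}\Big)
\end{align*}
with an absolute constant $C$.

Apply this to $f$ as a function of $\tau$ with radii $r<r_1$, and as a function
of $x$ with radii $\rho(r)<\rho(r_1)$. Average over the circle in the other
variable. By Jensen's formula and monotonicity, the means of $T_1(s_2,F)$ and
$\log^+(1/|F(0)|)$ do not exceed $\cT(r_1,f)+O(1)$. Since the logarithm is
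concave and $\rho(r_1)-\rho(r)=\varepsilon(r_1-r)/(rr_1)$, we get
$$
m(r,\partial f/f)=O\Big(1+\log(2+\cT(r_1,f))+\log r_1+\log^+\frac1{r_1-r}\Big).
$$
Take $r_1=r+1/(2+\cT(r,f))$. Borel's lemma (Lemma~2.4 of the same book) gives
$2+\cT(r_1,f)\le2\,(2+\cT(r,f))$ outside a set of finite measure, and
(\ref{lld}) follows.

Let $\cT(r)$ be $2$ plus the sum of the characteristics of the five components
of $W$. Call a quantity \emph{small} if it is $O(\log r+\log\cT(r))$, and call
a function small if its characteristic is small. Sums, products, quotients and,
by (\ref{lld}), derivatives of small functions are small. Moreover,
$m(r,\partial f/f)$ is small whenever $f$ is a rational expression in $W$ and
its derivatives. In particular, (\ref{key}) shows that $m(r,Y)$ is small.

\medskip
\emph{Step 1. Either $W$ is stationary, or $Y$ is small.}
If $Y$ has no poles in $\Omega$, it is small. Otherwise let the dot denote the
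derivative along the polar lines. Suppose that a function $F\not\equiv0$ is
holomorphic in $\Omega$, vanishes on all these lines, and has small $m(r,F)$.
Then
$$
N(r,Y)\le N(r,1/F)\le\cT(r,F)+O(1)=m(r,F)+O(1),
$$
and $Y$ is small. If $\dot Y\not\equiv0$, we can take $F=\dot Y$, by Lemma~1
and the bound $m(r,\dot Y)\le m(r,Y)+m(r,\dot Y/Y)$.

If $\dot Y\equiv0$, take $F=\dot S_+/S_+=-\dot S_-/S_-$. By (\ref{spm}), the
zeros and poles of $S_\pm$ in $\Omega$ lie among the poles of $Y$ and the zeros
of $1-Y^2$. All these are lines to which the dot derivative is tangent, so $F$
is holomorphic in $\Omega$. On each polar line one of $S_\pm$ has a pole while
its dot derivative does not. Hence $F$ vanishes there. So $Y$ is small unless
$F\equiv0$. In the latter case $X$, $Y$, $Z$ are stationary, and so are
$p=Z_\tau/Y$ and $q=-X_\tau/Y$.

\medskip
\emph{Step 2. If $Y$ is small, then either $W$ is stationary, or
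$\cT(r)=O(\log r)$.}
The poles of $\partial S_\pm/S_\pm$ are simple, and in $\Omega$ they lie among
the poles of $Y$ and the zeros of $1-Y^2$. These logarithmic derivatives are
therefore small functions. By (\ref{spm}), $B_\pm$ and their derivatives are
products of small functions and $S_\pm$. Equation (\ref{bpm}) with the upper
signs takes the form
$$
F_+S_+=F_-S_-,\qquad F_+S_+=(\partial_o-\kappa^{-1}\partial_e)B_+,
$$
with small $F_\pm$. If $F_+\not\equiv0$, then $S_+^2=F_-(1-Y^2)/F_+$ is small.
So are $S_\pm$, $B_\pm$ and all components of $W$. This gives
$\cT(r)=O(\log r+\log\cT(r))$, and hence $\cT(r)=O(\log r)$.

If $F_+\equiv0$, separation of real and imaginary parts on $\mathbb R^2$ shows
that $\partial_o-\kappa^{-1}\partial_e$ annihilates $p$ and $q$. It then
annihilates $Y=-\partial_op/q$ and, by (\ref{impl}), all of $W$. For $\kappa=1$
this would mean $W_\tau=0$ and $qY=0$, which is excluded. For $\kappa\ne1$ the
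solution is stationary with $w=\delta/(1-\kappa)$.

\medskip
\emph{Step 3. If $\cT(r)=O(\log r)$, then $W$ is stationary.}
Each noncharacteristic polar line contributes $\log r+O(1)$ to $N(r,Y)$, so
there are finitely many of them. Multiplying $X$, $Y$ or $Z$ by a product of
the corresponding linear functions, we obtain a function $g$ holomorphic in
$\Omega$, with $m(r,g)=O(\log r)$ along a sequence $r\to\infty$. Poisson's
inequality in the bidisc gives $|g|\le r^C$ for $|\tau|\le r/2$,
$|x|\le\varepsilon/2$ along this sequence. By Cauchy's estimates, $g$ is a
polynomial in $\tau$.

Thus $X$, $Y$, $Z$ are rational in $\tau$ for $|x|<\varepsilon/2$. They are
bounded on the real plane by (\ref{sphere}), so their polynomial parts depend
only on $x$. There is at least one noncharacteristic polar line, since
$X_\tau=-qY\not\equiv0$. By Lemma~1 the principal parts depend only on
$\tau-wx$. Hence $\dot X$, $\dot Y$, $\dot Z$ are functions of $x$ alone. But
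$\dot Y$ vanishes on a polar line, so $\dot Y\equiv0$. Then $p=Z_\tau/Y$ and
$q=-X_\tau/Y$ have zero dot derivatives, and (\ref{impl}) gives
$\dot W\equiv0$. This completes the proof of the theorem. \hfill$\square$

\medskip
Neither condition on the parameters can be dropped. For $\kappa=0$ and
$q\equiv1$ the system has the meromorphic multisoliton solutions of the
isotropic medium\ct{1}. For $\delta=0$ it is invariant under the known
reparametrization of time\ct{9}, in which $\tau$ is replaced by $H(\tau)$ in
the arguments and $p$, $q$ are multiplied by $dH/d\tau$. Taking
$H=\tau+\int_0^\tau e^{-s^2}ds$ turns a stationary pulse into a nonstationary
meromorphic one.

\section{Pulse solutions}

Let $\kappa>0$ and $\delta\ne0$. We now find all nonconstant meromorphic
solutions for which the medium is initially unperturbed:
\begin{equation}
W\to(0,1,0,0,-1)\quad\mbox{as }\tau\to-\infty\quad\mbox{for every real }x .
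\label{bc}
\end{equation}
By the theorem, $W$ depends only on $\zeta=\tau-wx$. Equations (\ref{moving})
and condition (\ref{bc}) give
$$
X=-wp,\qquad Z=-1+\frac{w-\delta}{\kappa}\,(1-q).
$$
If $w=0$, then $X=0$, hence $Y=0$, $Z=-1$, and $W$ is constant. If $w=\delta$,
then $Z=-1$ and $p=X=Y=0$. This is the free extraordinary wave, with an
arbitrary profile $q(\tau-\delta x)$.

For other values of $w$, put $K=\kappa w/(w-\delta)$. The identity
$pX_\zeta+qZ_\zeta=0$ integrates to $Kp^2+q^2=1$. We have $q\not\equiv1$, since
$W$ is not constant. In terms of $f=p/(1-q)$ and $\Delta=1+Kf^2$,
\begin{equation}
p=\frac{2f}{\Delta},\quad q=1-\frac2\Delta,\quad X=-\frac{2wf}{\Delta},\quad
Y=-\frac{2wf_\zeta}{\Delta},\quad Z=-1+\frac{2w}{K\Delta},
\label{pulse}
\end{equation}
and (\ref{sphere}) becomes
\begin{equation}
f_\zeta^2=\frac{1-w}{w}\,f^2+\frac{K-w}{wK^2}.
\label{feq}
\end{equation}
Conversely, any nonconstant solution of (\ref{feq}) gives a solution of the
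system through (\ref{pulse}). The equation for $Y_\tau$ follows here by
differentiating (\ref{sphere}).

Condition (\ref{bc}) requires $|f|\to\infty$ as $\zeta\to-\infty$. This is
possible only if $0<w\le1$. For $w<1$ put
$$
T=\sqrt{\frac{w}{1-w}},\qquad\theta=\frac{\zeta}{T},\qquad
A=\frac{K-w}{1-w}=\frac{w\,(\kappa+\delta-w)}{(1-w)(w-\delta)} .
$$
Up to a translation and the sign of $f$, the admissible solutions of
(\ref{feq}) are
$$
\begin{array}{ll}
f=K^{-1}\sqrt A\,\sinh\theta,&0<w<1,\quad\delta<w<\delta+\kappa;\\[3pt]
f=K^{-1}\sqrt{-A}\,\cosh\theta,&0<w<1,\quad w<\delta\ \mbox{ or }\
w>\delta+\kappa;\\[3pt]
f=e^{-\theta},&0<w<1,\quad w=\delta+\kappa;\\[3pt]
f=K^{-1}\sqrt{K-1}\;\zeta,&w=1,\quad\delta<1<\delta+\kappa .
\end{array}
$$
All of them give nonsingular solutions. This is clear for $K>0$. For $K<0$,
that is, for $w<\delta$, only the second line applies. There
$A/K=1+T^2-T^2/K>1$, so $\Delta=1-(A/K)\cosh^2\theta<0$.

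The first two lines are the two pulse families of Bakhar and Ustinov\ct{5}, and
the last two are their kink and algebraic limits. The formulas themselves are
thus known. The new statement is that, \emph{together with the free
extraordinary wave, they exhaust the nonconstant meromorphic solutions
satisfying (\ref{bc})}.

The list also settles the polarity of these pulses, since $v=-2/\Delta$. The
extraordinary component is opposite in sign to PDM if $w>\delta$, and has the
same sign as PDM if $w<\delta$.

\section{Conclusion}

The meromorphic solutions of the two-component reduced Maxwell--Bloch equations
and of their acoustic analogue have been determined for unequal linear
velocities of the components. Any nonzero mismatch makes the noncharacteristic
polar curves straight and parallel, and forces the solution to be stationary,
apart from the trivial family $p\equiv q\equiv0$. Consequently, these equations
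have no meromorphic multisoliton, breather, nonstationary rational or genuinely
multiphase theta-function solutions. In an initially unperturbed medium the
known stationary pulses and the free extraordinary wave form a complete list.
The theorem does not address the stability of these pulses, and it does not
exclude multipulse solutions whose continuation to complex time and distance
has branch points or other nonpolar singularities.

\end{document}
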